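# The entanglement growth exponent of algebraic many-body localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast entanglement spreads in a chain of spinless fermions with random hopping of size $r^{-\alpha}$ and a weak nearest-neighbor interaction $V$. For every $\alpha>2$ and strong disorder, we prove that under the first-order $l$-bit Hamiltonian the mean half-chain entropy after a quench lies between two constant multiples of $(|V|t)^{1/(2\alpha-2)}$. The exponent is set by near-resonant orbitals and exceeds the values $1/(4\alpha)$ and $1/(2\alpha)$ suggested by earlier arguments. We prove the same law for the full interacting Hamiltonian up to times $|V|^{-1-\kappa}$, with $\kappa>0$, uniformly in the system size. We also show that the long-time average of the quantum Fisher information density in the $l$-bit model is at most 2.

---

Interactions give an Anderson insulator [1] a way to build entanglement without moving particles. In a many-body localized (MBL) system [2], the local integrals of motion dephase one another, and for exponentially localized orbitals the entropy grows logarithmically in time [3]. Logarithmic upper bounds have been proved for short-range chains under localization hypotheses [4].

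De Tomasi [5] studied the case of orbitals with tails $r^{-\alpha}$, which he called algebraic MBL. Using the effective Hamiltonian of Ref. [6], he estimated the couplings between integrals of motion as $r^{-4\alpha}$. He proposed $\mathcal S(t)\sim t^{1/(4\alpha)}$, with numerical support on up to 24 sites, and reported logarithmic growth of the quantum Fisher information (QFI). For the related XY chain, Deng *et al.* [7] argued for couplings $r^{-2\alpha}$ and an exponent $1/(2\alpha)$ at strong disorder. Power laws have also been found in other long-range models [8]. These exponents all rest on scaling arguments and simulations.

Here we derive the exponent rigorously for the model and initial state of Ref. [5], and find

$$\gamma=\frac1{2\alpha-2}.$$

The mechanism is a count of resonances in the spirit of Refs. [9,10]. Two orbitals at distance $R$ with detuning $\Delta$ mix with amplitude $R^{-\alpha}/\Delta$. An orbital at distance $R$ from the cut has about $R$ possible partners on the other side, and the best of them has $\Delta\sim1/R$. Its strongest coupling across the cut is therefore $VR^{2-2\alpha}$, much larger than the typical value $VR^{-2\alpha}$.

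Section I defines the model. Section II bounds the tails of the orbitals. Section III states and proves the results on information propagation, and Sec. IV discusses their scope.

## I. MODEL

On $\Lambda=\{-L/2+1,\dots,L/2\}$, with $L$ even, let

$$\hat H=\hat H_0+V\hat U,\qquad \hat H_0=\sum_{x,y}h_{xy}\hat c_x^\dagger\hat c_y,\qquad \hat U=\sum_z\hat n_z\hat n_{z+1}. \tag{1}$$

Here $h$ is a real symmetric power-law random banded matrix [11], with independent entries on and above the diagonal. The fields $h_{xx}$ are uniform in $[-W,W]$. The hoppings $h_{xy}$ are uniform in $[-j(x-y),j(x-y)]$, where $j(r)=(1+|r|^{2\alpha})^{-1/2}$.

The spectrum of $h$ is almost surely simple. Let $\psi_a$ be its real normalized eigenvectors, $\epsilon_a$ their energies, $\hat\eta_a$ their annihilation operators, and $\hat\tau_a=\hat\eta_a^\dagger\hat\eta_a$. Let $\mathcal D$ be the average over conjugations by $\exp(i\sum_a\varphi_a\hat\tau_a)$ with uniform phases. The effective Hamiltonian of Refs. [5,6] is

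$$\hat H^{\rm eff}=\mathcal D\hat H=\sum_a\epsilon_a\hat\tau_a+V\sum_{a<b}B_{ab}\hat\tau_a\hat\tau_b,\qquad B_{ab}=\sum_z(\psi_a\wedge\psi_b)(z)^2, \tag{2}$$

where $(f\wedge g)(z)=f(z)g(z+1)-f(z+1)g(z)$.

The initial state $\Psi$ is the charge-density wave with the even sites filled. We write $\mathcal S(t)$ and $\mathcal S^{\rm eff}(t)$ for the von Neumann entropy of the sites $x\le0$ under $\hat H$ and $\hat H^{\rm eff}$. Disorder averages are denoted by an overline or by $\mathbb E$.

We assume $\alpha>2$ and set

$$\theta=|V|t,\qquad s=\tfrac12+\tfrac1\alpha<1,\qquad p=s(\alpha-1)>1,\qquad \nu=s\alpha-2>0 .$$

The positive constants $c,C$ depend only on $\alpha$ and $W$ and may change between lines. We write $\langle x\rangle=1+|x|$. The projections onto $x\le0$ and $x\ge0$ are $\chi_-$ and $\chi_+$; both include the site 0.

## II. ALGEBRAIC LOCALIZATION

We need the weight that an orbital leaks across the cut, with no loss in the exponent. Part (a) below is the standard fractional-moment estimate [12,13], and part (c) is the sharp leakage bound.

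For $\Omega\subset\Lambda$, let $G_\Omega(E)$ be the resolvent of the restriction $h_\Omega$, extended by zero. All these restrictions have spectrum in $I=[-W-3,W+3]$. Define

$$\mathbb M[F]=\mathbb E\int_IF(E)\,dE,\qquad J_x=\sum_{y\ne x}h_{yx}\delta_y,\qquad Q_\Omega(x,y)=\sum_a|\psi_a(x)\psi_a(y)|,$$

where the last sum runs over the eigenvectors of $h_\Omega$.

**Lemma 1.** There is $W_0(\alpha)\ge1$ such that for $W\ge W_0$ the following bounds hold for every $\Omega$, even with the hoppings held fixed.

(a) $\mathbb M|G_\Omega(x,y)|^s$ and $\mathbb EQ_\Omega(x,y)$ are at most $C\langle x-y\rangle^{-s\alpha}$.

(b) $\mathbb M\|G_\Omega v\|^s\le C\|v\|_1^s$ for every $v$ independent of the fields.

(c) For $x<0$, both $\mathbb M\|\chi_+G_\Omega J_x\|^s$ and $\mathbb E\sum_a\psi_a(x)^2\|\chi_+\psi_a\|^s$ are at most $C\langle x\rangle^{-p}$. The same holds for $x>0$ with $\chi_-$.

*Proof.* Splitting the sum at $|z|=|x|/2$ gives

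$$\sum_zj(x-z)^s\langle z\rangle^{-q}\le C_0(\alpha)\langle x\rangle^{-q}\qquad\text{for }q=p\text{ and }q=s\alpha. \tag{3}$$

For $x\in\Omega$, the Schur formula reads

$$G_\Omega\delta_x=\frac{u_E}{h_{xx}-\sigma(E)},\qquad u_E=\delta_x-G_{\Omega\setminus x}J_x,\qquad \sigma(E)=E+J_x^TG_{\Omega\setminus x}J_x. \tag{4}$$

Neither $u_E$ nor $\sigma$ depends on $h_{xx}$. The average of $|h_{xx}-\sigma|^{-s}$ over $h_{xx}$ is at most $k_W=W^{-s}/(1-s)$. Choose $W_0$ so that $k_WC_0\le1/2$.

We also use spectral averaging. For all but finitely many $h_{xx}$, the eigenvectors with $\psi_a(x)\neq0$ are $\pm u_E/\|u_E\|$ at the roots of $\sigma(E)=h_{xx}$. Since $\sigma'=\|u_E\|^2$, a change of variables gives, for $F\ge0$,

$$\mathbb E\sum_a\psi_a(x)^2F\big(\psi_a/\psi_a(x)\big)\le\frac1{2W}\mathbb M[F(u_E)]. \tag{5}$$

(a) Equations (3) and (4) and induction on $|\Omega|$ give $\mathbb M|G_\Omega(x,y)|^s\le k_W|I|\langle x-y\rangle^{-s\alpha}$. They also bound $\mathbb M|u_E(y)|^s$ by $C\langle x-y\rangle^{-s\alpha}$. By (5), the same bound holds for $\mathbb E\sum_a|\psi_a(x)|^{2-s}|\psi_a(y)|^s$. Exchanging $x$ and $y$ and applying Cauchy–Schwarz bounds $\mathbb EQ_\Omega$.

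(b) Put $v_a=\psi_a^Tv$. The set of energies where $\|G_\Omega v\|>\lambda$ has measure at most

$$\sum_a\int\min\Big(1,\frac{v_a^2}{\lambda^2(E-\epsilon_a)^2}\Big)dE=\frac4\lambda\sum_a|v_a|.$$

Hence $\int_I\|G_\Omega v\|^sdE\le C(\sum_a|v_a|)^s$. Because $\|\psi_a\|_1\ge1$, we have $\sum_a|v_a|\le\sum_{x,y}|v(x)|Q_\Omega(x,y)$. Now use (a) and Jensen's inequality.

(c) Suppose that $\mathbb M\|\chi_+G_\Omega\delta_z\|^s\le A\langle z\rangle^{-p}$ for all $z<0$. Split $J_x$ into its entries at $z<0$ and the single vector $\chi_+J_x$, whose $\ell^1$ norm is at most $C\langle x\rangle^{1-\alpha}$. By (3) and (b),

$$\mathbb M\|\chi_+G_\Omega J_x\|^s\le(C_0A+C)\langle x\rangle^{-p}.$$

For $A=2k_WC$, Eq. (4) then proves the supposition by induction on $|\Omega|$. This gives the first bound. The second follows from (5) with $F(u)=\|\chi_+u\|^s$. ∎

Define the center $x_a$ as the smallest median of the distribution $\psi_a^2$. If $|x_a-z|\ge d\ge1$, then $\sum_{|y-z|\ge d}|\psi_a(y)|\ge2^{-1/2}$. Part (a) therefore implies

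$$\mathbb E\sum_{a:\,|x_a-z|\ge d}|\psi_a(z)|\le Cd^{-1-\nu}. \tag{6}$$

Divide the modes into $\mathcal L=\{a:x_a\le0\}$ and its complement $\mathcal R$. The leakage $\lambda_a$ is $\|\chi_+\psi_a\|$ for $a\in\mathcal L$ and $\|\chi_-\psi_a\|$ for $a\in\mathcal R$. In both cases $\lambda_a\le\sqrt2\min_\pm\|\chi_\pm\psi_a\|$. Inserting $1=\sum_x\psi_a(x)^2$ and using (c), we obtain for $\theta\ge1$

$$\mathbb E\sum_a\min\big(1,\theta^{s/2}\lambda_a^s\big)\le\sum_x\min\big(1,C\theta^{s/2}\langle x\rangle^{-p}\big)\le C\theta^{s/(2p)}=C\theta^\gamma. \tag{7}$$

In particular, $\mathbb E\sum_a\lambda_a\le C$.

## III. INFORMATION PROPAGATION

**Theorem 1.** Let $\alpha>2$ and $W\ge W_0(\alpha)$. There are $c,C,\theta_0$ such that, whenever $|V|t\ge\theta_0$ and $L\ge C(|V|t)^\gamma$,

$$c\,(|V|t)^{1/(2\alpha-2)}\le\overline{\mathcal S^{\rm eff}}(t)\le C\,(|V|t)^{1/(2\alpha-2)}. \tag{8}$$

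The upper bound holds for every $L$.

**Theorem 2.** For the same $\alpha$ and $W$, let $\kappa=\nu^2/[(2\nu+1)(6\alpha+18)]$. For every $L$, $0<|V|\le1$ and $0\le t\le|V|^{-1-\kappa}$,

$$\overline{|\mathcal S(t)-\mathcal S^{\rm eff}(t)|}\le C.$$

In this window, (8) therefore holds for the full Hamiltonian (1), with adjusted constants.

### A. Upper bound

A projection $P$ on the one-particle space factorizes Fock space. Listing the modes of $P$ first and applying the Jordan–Wigner map turns each mode into a qubit. For a pure state with Schmidt weights $w_i$, we use the entropy $S$ and the Rényi entropy $S_{1/2}=2\ln\sum_i\sqrt{w_i}\ge S$. Note that $\sum_i\sqrt{w_i}$ is the trace norm of the state viewed as a matrix. We need three known facts.

* **(E1)** Moving one qubit across the cut changes $S$ and $S_{1/2}$ by at most $\ln2$.
* **(E2)** A Hamiltonian $\hat K$ that acts on only one qubit of one side, and arbitrarily on the other side, gives $|dS/dt|\le C\|\hat K\|$. This is the small incremental entangling theorem [14].
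* **(E3)** If the two sides are coupled by $\sum_kA_k\otimes A_k'$, then $S_{1/2}$ changes at a rate of at most $2\sum_k\|A_k\|\|A_k'\|$. This follows by taking the trace norm of the Dyson series; see also Ref. [15].

**Lemma 2.** For every state of definite particle number, the entropies across the spatial cut and across $\mathcal L|\mathcal R$ differ by at most $C\sum_a\lambda_a$. This holds for both $S$ and $S_{1/2}$.

*Proof.* Let $P$ project onto the modes in $\mathcal L$. From $P-\chi_-=(1-\chi_-)P-\chi_-(1-P)$ we get the trace-norm bound $\|P-\chi_-\|_1\le\sum_a\lambda_a$.

Two projections decompose jointly into blocks of dimension one or two, so we can change $P$ into $\chi_-$ block by block. A one-dimensional block on which they differ contributes 1 to the trace norm, and costs at most $\ln2$ by (E1). A two-dimensional block with angle $\varphi\le\pi/2$ contributes $2\sin\varphi$. It requires a rotation by $\varphi$ between one mode on each side, which costs at most $C\varphi$ by (E2) or (E3). ∎

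The change of cut thus costs $O(1)$ on average. From now on we work with the cut $\mathcal L|\mathcal R$.

Let $\|f\wedge g\|_+$ and $\|f\wedge g\|_-$ be the $\ell^2$ norms over the bonds $z\ge0$ and $z<0$. Then $B_{ab}=B^+_{ab}+B^-_{ab}$, with $B^\pm_{ab}=\|\psi_a\wedge\psi_b\|_\pm^2$. Completeness gives $\sum_b(f\wedge\psi_b)(z)^2=f(z)^2+f(z+1)^2$. We therefore have

$$\sum_b\|f\wedge\psi_b\|_\pm^2\le2\|\chi_\pm f\|^2,\qquad \|f\wedge g\|_\pm\le2\|\chi_\pm f\|\,\|g\|. \tag{9}$$

The part of $\hat H^{\rm eff}$ that crosses the cut is

$$V\sum_{a\in\mathcal L}\hat\tau_a\Big(\sum_{b\in\mathcal R}B^+_{ab}\hat\tau_b\Big)+V\sum_{b\in\mathcal R}\hat\tau_b\Big(\sum_{a\in\mathcal L}B^-_{ab}\hat\tau_a\Big).$$

There is one term for each mode, and all terms commute. By (9), the term for mode $a$ has norm at most $2|V|\lambda_a^2$. Its evolution changes $S$ by at most $C\theta\lambda_a^2$, by (E2). It also changes $S$ by at most $2\ln2$, since we can move the qubit across, apply the gate, and move it back. Lemma 2 at times 0 and $t$ now gives

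$$\mathcal S^{\rm eff}(t)\le C\sum_a\big[\lambda_a+\min(1,\theta\lambda_a^2)\big].$$

For $\theta\ge1$, each of the two terms is at most $\min(1,\theta^{s/2}\lambda_a^s)$. Equation (7) proves the upper bound in (8).

### B. Resonant links

For the lower bound we identify groups of four orbitals that each carry nearly one bit of entanglement at time $t$. Set

$$\beta=(\pi/2\theta)^{1/2},\qquad R=\lceil K\theta^\gamma\rceil,$$

with a constant $K$ fixed below, and let $L\ge4R+4$. For multiples of four $x\in[-2R,-R]$ and $y\in[R,2R]$, define the dimer states

$$e_{1,2}=(\delta_x\pm\delta_{x+1})/\sqrt2,\qquad e_{3,4}=(\delta_y\pm\delta_{y+1})/\sqrt2 .$$

Call $(x,y)$ a *link* if $h$ has eigenvectors $\psi_1,\dots,\psi_4$ such that

$$\|\psi_i-e_i\|\le\delta\qquad(i=1,\dots,4), \tag{10}$$

$$\|\chi_+\psi_1-\beta e_3\|,\ \ \|\chi_+\psi_2\|,\ \ \|\chi_-\psi_3+\beta e_1\|,\ \ \|\chi_-\psi_4\|\ \le\ \delta\beta. \tag{11}$$

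For small $\delta$, the site $x$ determines $\psi_1$, whose tail determines $y$, and conversely. Different links thus use different sites and modes.

**Lemma 3.** For a sufficiently small absolute constant $\delta$, a sample with $n$ links has entropy at least $n/2$ across $\mathcal L|\mathcal R$ in the state $e^{-it\hat H^{\rm eff}}\Psi$.

*Proof.* *One link.* We have $\|e_3\wedge e_4\|_+=\|e_1\wedge e_2\|_-=1$ and $e_i\wedge e_i=0$. Equations (9)–(11) then give

$$\theta B_{14},\ \theta B_{23}=\pi/2+O(\delta),\qquad \theta B_{13},\ \theta B_{24}=O(\delta). \tag{12}$$

Place the two modes of each dimer next to each other in the Jordan–Wigner order. The vectors $(\psi_1\pm\psi_2)/\sqrt2$ lie within $\sqrt2\delta$ of a filled site and an empty site of $\Psi$. Each therefore has the wrong occupation with probability at most $2\delta^2$, and the same holds for the other dimer. So the initial state of the four qubits is within $O(\delta)$ in trace norm of the pure state $\frac12(|1\rangle+|2\rangle)(|3\rangle+|4\rangle)$, where $|i\rangle$ labels the occupied mode. Up to $O(\delta)$, the phases (12) turn it into

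$$\tfrac12\big(|13\rangle\mp i|14\rangle\mp i|23\rangle+|24\rangle\big), \tag{13}$$

which has entanglement $\ln2$.

*Couplings between links.* For a left mode $a$ of a link, write $\chi_+\psi_a=\beta_ae_3+f_a$, with $\beta_a\in\{0,\beta\}$ and $\|f_a\|\le\delta\beta$. For a right mode $b$ of another link,

$$B^+_{ab}\le8\beta^2\sum_{z=y-1}^{y+2}\psi_b(z)^2+2\|f_a\wedge\psi_b\|_+^2 .$$

The windows $[y-1,y+2]$ are disjoint, and $\psi_b$ has weight at most $\delta^2$ outside its own window. Sum the first term over $a$, and the second over $b$ using (9). The total over all such pairs is at most $C\delta^2\beta^2n$. The same holds for $B^-$. If $\phi_i$ is the sum of the cross-cut phases $\theta B_{ab}$ joining link $i$ to other links, then

$$\sum_i\phi_i\le C\delta^2n .$$

*All other modes.* Measure $\hat\tau_c$ for every mode outside the links. These local measurements cannot increase the mean entanglement. Given the outcomes, the evolution is a product of one-sided unitaries and the cross-cut phase gates $\hat U_\times$ among link modes. The gate $\hat U_\times$ does not depend on the outcomes.

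Let $\rho$ be the initial state of the link modes, and let $\mathcal L_i,\mathcal R_i$ be the halves of link $i$. The entanglement of a pure state is minus its conditional entropy. Conditional entropy is concave and subadditive, by strong subadditivity. Hence, evaluating conditional entropies in $\hat U_\times\rho\hat U_\times^\dagger$,

$$S\ \ge\ -S(\mathcal L_1\cdots\mathcal L_n|\mathcal R_1\cdots\mathcal R_n)\ \ge\ -\sum_iS(\mathcal L_i|\mathcal R_i).$$

The state of link $i$ is within $C(\delta+\phi_i)$ of (13). By the Fannes inequality and Cauchy–Schwarz, the right side is at least

$$\sum_i\big[\ln2-C(\delta+\phi_i)^{1/2}\big]\ge n(\ln2-C\sqrt\delta)\ge n/2.\qquad∎$$

### C. Probability of a link

**Lemma 4.** Fix $\delta$ as in Lemma 3. For a sufficiently large constant $K$ and all sufficiently large $\theta$, each pair $(x,y)$ is a link with probability at least $c/R$.

*Proof.* The spectrum of the rest of the chain becomes dense as $L\to\infty$, so we cannot perturb around isolated levels. Instead we prescribe four eigenvalues and solve for matrix entries that produce them. Let $\varepsilon$ be a small absolute multiple of $\delta$. The constants in $O(\cdot)$ are absolute.

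*Step 1: good energies.* Let $D=\{x,x+1,y,y+1\}$ and $G=G_{\Lambda\setminus D}$. Let $T$ be the block of $h$ from $D$ to its complement, and $M$ the matrix of $h_D$ in the basis $e_i$. Put

$$\Sigma(E)=T^TG(E)T,\qquad X(E)=M-\Sigma(E)-E,\qquad g=j(5R)/4 .$$

If $X(E)\xi=0$, then $\xi-G(E)T\xi$ is an eigenvector of $h$ with energy $E$. Call $E\in[-\frac12,\frac12]$ *good* if $G(E)$ exists and, for $i\in\{1,2\}$ and $k\in\{3,4\}$,

$$\|GT\|\le\varepsilon,\qquad \|\chi_+GTe_i\|,\ \|\chi_-GTe_k\|\le\varepsilon\beta,\qquad |\Sigma_{ik}|\le\varepsilon g. \tag{14}$$

Restrict to the event that $\sum_z|T_{zu}|^s\le\zeta$ for each $u\in D$, where $\zeta$ is small enough that $\|T\|\le1$. Since $j^s$ is summable, it suffices for a bounded number of short hoppings to be small. The event therefore has probability at least $c(\zeta)>0$.

On this event, Lemma 1 bounds the $\mathbb M$-averages of the $s$-th powers of the three kinds of quantity in (14) by $C\zeta$, $CR^{-p}$ and $C\zeta R^{-s\alpha}$. For the last bound, one of the three steps in $\sum_{z,z'}T_{zu}G(z,z')T_{z'v}$ has length at least $R/3$, and a remaining factor of $T$ supplies $\zeta$.

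The mean measure of the bad energies is thus at most $C\varepsilon^{-s}(\zeta+K^{-p})$. Fix $\zeta$ small and $K$ large. Then, with probability at least $c$, the bad energies have measure at most $1/100$. This event is independent of $M$, and we condition on any environment in it. For good $E,E'$, the resolvent identity gives

$$\|\Sigma(E)\|\le\varepsilon,\qquad \|\Sigma(E)-\Sigma(E')\|\le\varepsilon^2|E-E'|. \tag{15}$$

*Step 2: prescribed energies.* Write $m_i=M_{ii}$. The ten entries of $M$ have joint density at least $cg^{-4}$ on the region

$$|m_i|\le0.6,\qquad |M_{12}|,|M_{34}|\le\varepsilon,\qquad M_{13},M_{14},M_{23},M_{24}\in[g,2g]. \tag{16}$$

Indeed, in this region the fields are at most 1 in modulus, the dimer hoppings at most $0.6<j(1)$, and the long hoppings at most $j(5R)$.

Fix the off-diagonal entries as in (16). Choose good energies

$$E_1,E_3\in[\tfrac14,\tfrac12],\qquad E_2\in[-\tfrac12,-\tfrac38],\qquad E_4\in[-\tfrac18,0],$$

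with detuning $\Delta=E_1-E_3$ between $M_{13}/\beta$ and $(1+\varepsilon)M_{13}/\beta$. The ratio $g/\beta$ lies between two constant multiples of $1/R$, so for large $\theta$ we have $\beta,\Delta,g/\beta\le\varepsilon$. For each $\Delta$, the admissible $E_3$ have measure at least $\frac14-\Delta-\frac2{100}$. The admissible quadruples therefore have measure at least $c/R$.

*Step 3: solving for the diagonal.* Let $|m_2-E_2|,|m_4-E_4|\le1/10$, and group the indices as $o=\{1,3\}$ and $e=\{2,4\}$. At $E=E_1,E_3$, the block $X_{ee}$ has a bounded inverse and $X_{oe}=O(\varepsilon)$. All entries connecting the two dimers are $O(g)$, and bounded products and inverses preserve this property. By (14) and (15), the Schur complement $Y=X_{oo}-X_{oe}X_{ee}^{-1}X_{eo}$ satisfies

$$Y_{13}=\beta\Delta\,(1+O(\varepsilon)),\qquad Y(E_1)-Y(E_3)=-\Delta\,(\mathbb 1+O(\varepsilon)).$$

For $i=1,3$ we have $Y_{ii}(E_i)=m_i-E_i+O(\varepsilon)$, with an error independent of $m_1$ and $m_3$. We may therefore use $u=Y_{11}(E_1)$ and $v=Y_{33}(E_3)$ as coordinates in their place. Take $|u|,|v|\le\varepsilon\Delta$. Then

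$$Y_{33}(E_1)=-\Delta(1+O(\varepsilon)),\qquad Y_{11}(E_3)=\Delta(1+O(\varepsilon)).$$

For $k=2,4$, let $N_k$ be $X(E_k)$ without row and column $k$, and let $q_k$ be column $k$ without its diagonal entry. Then $N_k^{-1}=O(1)$ and $q_k=O(\varepsilon)$. All four matrices $X(E_i)$ are singular if

$$u=\frac{Y_{13}(E_1)^2}{Y_{33}(E_1)},\qquad v=\frac{Y_{13}(E_3)^2}{Y_{11}(E_3)},\qquad m_k=E_k+\Sigma_{kk}(E_k)+q_k^TN_k^{-1}q_k .$$

The first two right sides are $O(\beta^2\Delta)$, and the others are $E_k+O(\varepsilon)$. They define a continuous map of our box in $(u,v,m_2,m_4)$ into itself. Brouwer's theorem gives a solution, and it satisfies (16).

*Step 4: the solution is a link.* The null vectors of $Y(E_1)$ and $Y(E_3)$ are $(1,\beta+O(\varepsilon\beta))$ and $(-\beta+O(\varepsilon\beta),1)$. Applying $-X_{ee}^{-1}X_{eo}$ to them gives the remaining components of the null vectors $\xi_1,\xi_3$ of $X$. For $k=2,4$, the null vector is $\xi_k=e_k-N_k^{-1}q_k$.

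On its own dimer, each $\xi_i$ thus equals $e_i+O(\varepsilon)$. On the opposite dimer, the four vectors equal $\beta e_3$, $0$, $-\beta e_1$ and $0$, up to $O(\varepsilon\beta)$. By (14), the correction $G(E_i)T\xi_i$ has norm $O(\varepsilon)$, and norm $O(\varepsilon\beta)$ on the opposite half of the chain. After normalization, (10) and (11) hold.

*Step 5: change of variables.* On the set of $m$ that produce a link, the four eigenvalues are determined by $m$, and $\partial E_i/\partial m_k=(e_k^T\psi_i)^2$. Each row of this Jacobian has norm at most 1, so its determinant has modulus at most 1. Degenerate spectra can be ignored: they form a null set, and ordered eigenvalues are Lipschitz functions.

The image of this set contains every admissible quadruple. By the area formula, the set has measure at least $c/R$. Integrating over the off-diagonal entries in (16) and over the environment completes the proof. ∎

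There are at least $cR^2$ pairs $(x,y)$, so $\overline n\ge cR$. Lemmas 2 and 3 give $\overline{\mathcal S^{\rm eff}}(t)\ge c\theta^\gamma-C$. This proves Theorem 1.

### D. The full Hamiltonian

To prove Theorem 2 we must control energy denominators near the cut, uniformly in $L$. We use a Jacobian argument related to Klopp's decorrelation estimates [16]. Call an orbital *$r$-confined* if its norm outside $|z|\le17r$ is at most $1/10$.

**Lemma 5.** Except with probability $Cr^{4\alpha+12}\omega$, all distinct $r$-confined orbitals satisfy $|\epsilon_a-\epsilon_b|\ge\omega$ and $|\epsilon_a+\epsilon_b-\epsilon_c-\epsilon_d|\ge\omega$.

*Proof.* Take $k\in\{2,4\}$ such orbitals, and let $\chi$ project onto $|z|\le17r$. Differentiate their energies with respect to the $O(r^2)$ independent entries of $h$ in this window. For real $t_a$,

$$\Big\|\sum_at_a\nabla\epsilon_a\Big\|^2\ge\sum_{a,b}t_at_b(\psi_a^T\chi\psi_b)^2\ge\frac12\sum_at_a^2 .$$

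By the Cauchy–Binet formula, some $k$ entries give a Jacobian of modulus at least $cr^{-k}$. There are $O(r^{2k})$ choices of entries, each with joint density at most $Cr^{k\alpha}$.

Fix a choice and all other entries. A point with simple spectrum, nonzero Jacobian and prescribed energies $E_1,\dots,E_k$ is a nondegenerate solution of the $k$ equations $\det(h-E_i)=0$. Each equation has degree at most $2k$, so Bézout's theorem allows at most $(2k)^k$ such points.

By the area formula, the expected number of confined $k$-tuples with energies in a set $\mathcal E$ is at most $Cr^{k(\alpha+3)}|\mathcal E|$. The excluded subsets of $I^k$ have measure at most $C\omega$. ∎

*Proof of Theorem 2.* If $\theta<1$, replace it by 1 in the bounds below. Set $r=\lceil2|V|^{-1/(6\alpha+18)}\rceil$ and $\omega=r^{-5\alpha-12}$.

*Truncation.* In the bond term $\hat c_z^\dagger\hat c_{z+1}^\dagger\hat c_{z+1}\hat c_z$, expand each factor in modes and keep only those with $|x_a-z|<r+|z|/2$. The result $\hat u_z$ is Hermitian and has norm at most 1. By (6), the sum $\hat U'=\sum_z\hat u_z$ satisfies

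$$\mathbb E\|\hat U-\hat U'\|\le C\sum_z(r+|z|)^{-1-\nu}\le Cr^{-\nu}. \tag{17}$$

Define

$$\hat F=(1-\mathcal D)\sum_{|z|<10r}\hat u_z,\qquad \hat H_1=\hat H_0+V\hat U',\qquad \hat H_2=\hat H_1-V\hat F,\qquad \hat H_3=\mathcal D\hat H_1 .$$

Only bonds with $|z|<2r$ can cross the cut, and they involve modes with $|x_a|<4r$. Bonds with $|z|\ge10r$ involve none of these modes. Hence $\hat K=\mathcal D\sum_{|z|<2r}\hat u_z$ commutes with $\hat H_2$ and $\hat H_3$, and subtracting $V\hat K$ from either one decouples the two sides. The states $e^{-it\hat H_2}\Psi$ and $e^{-it\hat H_3}\Psi$ therefore both have the Schmidt weights of $e^{-itV\hat K}\Psi$.

*Removing $\hat F$.* This step is a first-order Schrieffer–Wolff transformation. The operator $\hat F$ involves only modes with $|x_a|<16r$. By (6) and Lemma 5, outside an event of probability $Cr^{-\nu}$, these modes are all $r$-confined and their denominators are at least $\omega$. Confinement also limits their number to $Cr$.

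Thus $\hat F$ consists of $O(r^4)$ monomials $\hat\eta_a^\dagger\hat\eta_b^\dagger\hat\eta_d\hat\eta_c$ with $\{a,b\}\ne\{c,d\}$ and coefficients $O(r)$. Dividing each by $\epsilon_a+\epsilon_b-\epsilon_c-\epsilon_d$ gives an operator $\hat Z$ with $[\hat H_0,\hat Z]=\hat F$ and $\|\hat Z\|\le Cr^5/\omega$. Then

$$\hat H_1(1-V\hat Z)-(1-V\hat Z)\hat H_2=-V^2\big([\hat U',\hat Z]+\hat Z\hat F\big).$$

Bonds with $|z|\ge34r$ commute with $\hat Z$, so the right side has norm at most $CV^2r\|\hat Z\|$. Duhamel's formula yields

$$\|e^{-it\hat H_1}-e^{-it\hat H_2}\|\le C|V|(1+\theta r)\|\hat Z\|\le C\theta|V|r^{5\alpha+18}\le C\theta r^{-\nu}.$$

Both $\|\hat H-\hat H_1\|$ and $\|\hat H^{\rm eff}-\hat H_3\|$ are at most $|V|\|\hat U-\hat U'\|$. Let $w$ and $w'$ be the ordered Schmidt weights at time $t$ under $\hat H$ and $\hat H^{\rm eff}$. With (17), we conclude that $d=\frac12\sum_i|w_i-w_i'|\le1$ satisfies

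$$\overline d\le C\theta r^{-\nu}. \tag{18}$$

*From weights to entropies.* We need a continuity bound that does not involve $L$. Write $w=\min(w,w')+d\,\pi$, where $\pi$ is a probability vector. Since $\pi\le w/d$, we have $S(\pi)\le S_{1/2}(w)-\ln d$. The function $-x\ln x$ is subadditive, is at most $1/e$, and increases on $[0,1/e]$. It follows that

$$S(w)\le S(w')+2+d\,S_{1/2}(w), \tag{19}$$

and likewise with $w$ and $w'$ exchanged.

Split each $\hat c_z$ in $\hat U$ into its $\mathcal L$ and $\mathcal R$ parts. Apart from one-sided terms, bond $z$ becomes a sum of product operators whose norms add to some $b_z\le16$. By (6), $\overline{b_z}\le C\langle z\rangle^{-1-\nu}$. The same bound applies to $\mathcal D\hat U$, since $\mathcal D$ averages over product unitaries. Lemma 2 at time 0 and (E3) give

$$S_{1/2}(w),\ S_{1/2}(w')\le C\sum_a\lambda_a+2\theta\sum_zb_z .$$

Insert this into (19). Use $b_z\le16$ for $|z|\le\theta^{1/\nu}$, and $d\le1$ for all other terms. By (18),

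$$\overline{|S(w)-S(w')|}\le C+C\theta^{1+1/\nu}\,\overline d\le C+C\theta^{2+1/\nu}|V|^{\nu/(6\alpha+18)} .$$

This is bounded for $\theta\le|V|^{-\kappa}$. Lemma 2 returns us to the spatial cut. ∎

### E. Quantum Fisher information

The QFI density is $f_Q(t)=\frac4L{\rm Var}\,\hat{\mathcal O}(t)$, with $\hat{\mathcal O}=\sum_x(-1)^x\hat n_x$.

**Proposition 3.** Under $\hat H^{\rm eff}$, for every $L$, $V$ and $W>0$, the infinite-time average of $f_Q$ is almost surely at most 2.

*Proof.* The $B_{ab}$ depend only on the eigenvectors of $h$. Given these, the $\epsilon_a$ have a joint density. The many-body spectrum of $\hat H^{\rm eff}$ is therefore almost surely simple.

Write $\hat{\mathcal O}=\sum_{a,b}O_{ab}\hat\eta_a^\dagger\hat\eta_b$, and let $o$ be the mean of $\mathcal D\hat{\mathcal O}$ in $\Psi$. The variance at time $t$ is at most the expectation of $(\hat{\mathcal O}-o)^2$. The time average of this expectation is

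$${\rm Var}_\Psi(\mathcal D\hat{\mathcal O})+\sum_{a<b}O_{ab}^2\,\langle\Psi|(\hat\tau_a-\hat\tau_b)^2|\Psi\rangle .$$

In a Slater determinant with projector $\Pi$, a one-body observable $A$ has variance $\|(1-\Pi)A\Pi\|_{\rm HS}^2\le\frac12\|A\|_{\rm HS}^2$. The displayed quantity is therefore at most $\frac12\sum_{a,b}O_{ab}^2=L/2$. ∎

The logarithmic rise reported in Ref. [5] thus cannot end in a plateau that grows with $L$. The proposition does not exclude larger transient values.

## IV. CONCLUSIONS

We have proved that, at strong disorder and for $\alpha>2$, the entropy in the effective model of algebraic MBL grows without bound, and we have determined it up to constant factors. The upper bound counts the orbitals whose leakage across the cut exceeds $(|V|t)^{-1/2}$. The lower bound finds a comparable number of resonant links, each carrying nearly one bit. For $\alpha=4$, the value used in Ref. [5], the exponent is $1/6$ instead of $1/16$. Table I collects the results.

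| | Earlier work | This work |
|---|---|---|
| Exponent $\gamma$ | $1/(4\alpha)$ [5]; $1/(2\alpha)$ by the argument of Ref. [7] | $1/(2\alpha-2)$, with matching bounds |
| Accuracy of $\hat H^{\rm eff}$ | numerical checks on short chains [5,6] | mean entropy error $O(1)$ for all $L$ and $t\le\lvert V\rvert^{-1-\kappa}$ |
| QFI density | $\sim\log t$ numerically [5] | long-time average at most 2 |

*Table I. Information propagation in the algebraically localized chain.*

The results are asymptotic and the constants are not optimized, so we make no claim about exponents fitted at $W=7$ and $L\le24$. For the full Hamiltonian, the proved window in $|V|t$ is finite, although it grows as a power of $1/|V|$. We do not prove that an MBL phase exists at fixed $V$. Heuristically, first-order theory should fail once the detuning $1/R$ falls below $|V|$, and rare thermal regions are expected to destroy power-law localization eventually [17].

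## V. NOTE

The value $\alpha=2$ also appears as an entanglement threshold in numerical and resonance-counting studies of free fermions with power-law hopping [18]. Those studies concern entanglement produced by hopping alone. Under our hypotheses that contribution is bounded on average, by Lemma 2 and Eq. (7), so the growth in (8) is due to the interaction.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[3] M. Žnidarič, T. Prosen, and P. Prelovšek, Phys. Rev. B **77**, 064426 (2008); J. H. Bardarson, F. Pollmann, and J. E. Moore, Phys. Rev. Lett. **109**, 017202 (2012); M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **110**, 260601 (2013).

[4] D. Toniolo and S. Bose, arXiv:2408.02016; D. S. Borgnia *et al.*, arXiv:2612.43760.

[5] G. De Tomasi, arXiv:1811.04941. We refer to the arXiv text; the work was published as Phys. Rev. B **99**, 054204 (2019).

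[6] G. De Tomasi, F. Pollmann, and M. Heyl, arXiv:1810.04178.

[7] X. Deng, G. Masella, G. Pupillo, and L. Santos, arXiv:1912.08131.

[8] M. Pino, Phys. Rev. B **90**, 174204 (2014); A. Safavi-Naini *et al.*, Phys. Rev. A **99**, 033610 (2019).

[9] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[10] A. L. Burin, Phys. Rev. B **92**, 104428 (2015).

[11] A. D. Mirlin *et al.*, Phys. Rev. E **54**, 3221 (1996).

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[14] K. Van Acoleyen, M. Mariën, and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).

[15] D. Kim *et al.*, arXiv:2509.12014.

[16] F. Klopp, Commun. Math. Phys. **303**, 233 (2011).

[17] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[18] R. Singh, R. Moessner, and D. Roy, Phys. Rev. B **95**, 094205 (2017); C. Yin, arXiv:2611.35878.
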